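\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gm}{\mathbf{\Gamma}}
\newcommand{\hemb}{\overline{Emb}_d}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Euler characteristics of the Hodge splitting]{Euler characteristics of the Hodge splitting for long knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turchin's Gamma-function formula for the Euler characteristics of the Hodge splitting in the homology of long knots. The trace of a permutation on a homology group of the configuration space is a polynomial in the numbers $c_\ell$ of its $\ell$-cycles. The Euler characteristics are obtained by replacing $c_\ell$ with minus the $\ell$-th necklace polynomial. The first fact is proved by one fixed point count, the second follows from the cohomology of a sphere.
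\end{abstract}

\maketitle

\section*{Plan of the paper. Main results}

Our subject is the generating function of~\cite[Theorem~13.1]{T}, restated below as Theorem~\ref{t:main}. We prove it for all $d\geq 4$, treating both parities at once. Part~\ref{p1} recalls the definitions. Part~\ref{p2} contains the statement and the proof, whose main step is the substitution rule of Proposition~\ref{p:subst}. The description of the splitting by graph-complexes, \cite[Theorem~8.2]{T}, is a separate result, which we neither use nor reprove.

The original proof starts from two cycle index sums: Lehrer's for configuration spaces~\cite{Lehrer} and Hanlon's for the Hodge projectors~\cite{Hanlon}. Their scalar product is written by means of differential operators of infinite order and then evaluated by a further identity. The generalizations in~\cite{AT,ST} follow the same scheme. Related Euler characteristics of graph-complexes are found in~\cite{CFGP,Bor} by summing over graphs with an automorphism.

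The proof below uses no cycle index sums, differential operators or graphs. It does not assume Hanlon's theorem, and the only Hodge projector whose formula it needs is the antisymmetrizer. It does not assume Lehrer's formula either: that formula is derived in Subsection~\ref{ss:conf}.

\part{Introduction}\label{p1}

\section{The Hodge splitting}\label{s:hodge}

All vector spaces are over $\Q$. Let $\Gm$ be the category of the pointed sets $\underline n=\{*,1,\ldots,n\}$, $n\geq 0$, and pointed maps. By a {\it $\Gm^{op}$-module} $Y^\bullet$ we mean a contravariant functor $\underline n\mapsto Y^n$ with values in finite-dimensional vector spaces. In particular $S_n$ acts on $Y^n$.

The set $\underline n$ is the set of $n$-simplices of the simplicial circle $S^1$, so $Y^\bullet$ is a cosimplicial vector space. Its codegeneracy $s_a\colon Y^n\to Y^{n-1}$ is induced by the increasing injection $\underline{n-1}\to\underline n$ that misses $a$. The normalized complex $\Tot Y^\bullet$ has $NY^n=\bigcap_{a=1}^n\ker s_a$ in degree $n$.

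Gerstenhaber--Schack~\cite{GS} and Loday~\cite{Loday} constructed the {\it Hodge projectors} $e_n^{(0)},\ldots,e_n^{(n)}\in\Q[S_n]$. We use two of their properties.
\begin{itemize}
\item[(H1)] They are orthogonal idempotents with sum $1$. For every $Y^\bullet$ the spaces $e_n^{(i)}NY^n$, $n\geq i$, form a subcomplex $\Tot^{(i)}Y^\bullet$ of $\Tot Y^\bullet$.
\item[(H2)] $e_n^{(n)}=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma$.
\end{itemize}
The index $i$ is called the {\it Hodge degree}.

\section{Long knots and configuration spaces}\label{s:knots}

Fix $d\geq 4$ and put $\eps=(-1)^{d-1}$. For a finite set $B$ let $C(B)$ be the space of injections $B\to\R^d$. By Cohen's theorem~\cite{Cohen}, the spaces $A^n=H_*(C(\{1,\ldots,n\}),\Q)$ form the operad of Poisson algebras with a bracket of degree $d-1$. A Poisson monomial is a product of Lie monomials, and so it determines a partition of its variables. This gives a decomposition, natural with respect to bijections,
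\begin{equation}\label{eq:cohen}
H_*(C(B),\Q)=\bigoplus_{\pi}A_\pi,\qquad
A_\pi=\bigotimes_{\beta\in\pi}H_{(|\beta|-1)(d-1)}(C(\beta),\Q),
\end{equation}
where $\pi$ runs over the partitions of $B$. If $\pi$ has $|\pi|$ blocks, then $A_\pi$ lies in degree $j(d-1)$, where $j=|B|-|\pi|$. The number $j$ is called the {\it complexity}. The commutative product makes the complexity $j$ part $A_j^\bullet$ of $A^\bullet$ a $\Gm^{op}$-module, in which $S_n$ acts by relabeling the points.

Let $\hemb$ be the homotopy fiber of the inclusion of long embeddings $\R\hookrightarrow\R^d$ into long immersions. By~\cite{Sinha,LTV}, its rational homology is that of $\bigoplus_j\Tot A_j^\bullet$, with $NA_j^n$ placed in degree $j(d-1)-n$. Its Hodge summands are defined in~\cite{T} as
\begin{equation}\label{eq:def}
H^{(i,j)}_{j(d-1)-n}(\hemb,\Q):=H^n(\Tot^{(i)}A_j^\bullet).
\end{equation}

\part{Euler characteristics}\label{p2}

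\section{The generating function}\label{s:statement}

Let $\chi_{ij}$ be the Euler characteristic of $H_*^{(i,j)}(\hemb,\Q)$, and put $F_d(x,u)=\sum_{i,j}\chi_{ij}x^iu^j$. With $\mu$ the M\"obius function, the {\it necklace polynomials} are
$$
E_\ell(y)=\frac1\ell\sum_{k|\ell}\mu(\ell/k)\,y^k .
$$

\begin{thm}[Turchin~\cite{T}]\label{t:main}
For every $d\geq 4$,
\begin{equation}\label{eq:main}
F_d(x,u)=\prod_{\ell\geq 1}
\frac{\Gamma\bigl(\eps E_\ell(\frac1u)-E_\ell(x)\bigr)}
{(\eps\ell u^\ell)^{E_\ell(x)}\,\Gamma\bigl(\eps E_\ell(\frac1u)\bigr)}.
\end{equation}
Here the $\ell$-th factor stands for its asymptotic expansion in powers of $u$, where $x$ is fixed and $u$ tends to $0$ along any ray on which $\eps u^\ell>0$.
\end{thm}

The cases $\eps=1$ and $\eps=-1$ are parts (a) and (b) of~\cite[Theorem~13.1]{T}.

\section{Making sense of formula~\eqref{eq:main}}\label{s:gamma}

We use the following classical consequence of Stirling's series~\cite{TE}. There are polynomials $g_k\in\Q[c]$, with $g_0=1$, such that for every complex $c$
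\begin{equation}\label{eq:TE}
\frac{\Gamma(z+c)}{\Gamma(z)}\sim z^c\sum_{k\geq0}g_k(c)\,z^{-k}
\qquad (z\to\infty,\ |\arg z|\leq\pi/2).
\end{equation}

Take $z=\eps E_\ell(1/u)$, and let $G_\ell(c,u)$ be the asymptotic expansion of $(\eps\ell u^\ell)^c\,\Gamma(z+c)/\Gamma(z)$. Thus the $\ell$-th factor of~\eqref{eq:main} is $G_\ell(-E_\ell(x),u)$. To see that the expansion exists, write $z=\phi_\ell(u)/(\eps\ell u^\ell)$, where
$$
\phi_\ell(u)=\sum_{k|\ell}\mu(\ell/k)\,u^{\ell-k}\equiv 1\pmod{u^{\lceil\ell/2\rceil}}.
$$
Along our ray $z\to\infty$ and $\arg z\to0$, so~\eqref{eq:TE} gives
$$
G_\ell(c,u)=\phi_\ell(u)^c\sum_{k\geq 0}g_k(c)\Bigl(\frac{\eps\ell u^\ell}{\phi_\ell(u)}\Bigr)^k .
$$
This series lies in $\Q[c][[u]]$ and is congruent to $1$ modulo $u^{\lceil\ell/2\rceil}$. We can therefore define polynomials $P_j\in\Q[c_1,\ldots,c_{2j}]$ by
\begin{equation}\label{eq:Pj}
\prod_{\ell\geq1}G_\ell(c_\ell,u)=\sum_{j\geq 0}P_j(c_1,c_2,\ldots)\,u^j ,
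\end{equation}
and Theorem~\ref{t:main} is the assertion that
\begin{equation}\label{eq:goal}
\sum_i\chi_{ij}\,x^i=P_j\bigl(-E_1(x),-E_2(x),\ldots\bigr)\qquad\text{for all } j\geq 0.
\end{equation}

When $c$ is a non-negative integer, $\Gamma(z+c)/\Gamma(z)=z(z+1)\cdots(z+c-1)$. The function being expanded is then a polynomial in $u$, so
\begin{equation}\label{eq:integer}
G_\ell(c,u)=\prod_{r=0}^{c-1}\ell u^\ell\bigl(E_\ell(1/u)+\eps r\bigr).
\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

For a permutation $\sigma$ let $c_\ell(\sigma)$ be the number of its cycles of length $\ell$.

\subsection{The substitution rule}\label{ss:subst}

\begin{prop}\label{p:subst}
Let $Y^\bullet$ be a $\Gm^{op}$-module and $P\in\Q[c_1,c_2,\ldots]$ a polynomial. Suppose that
$$
\tr(\sigma\,|\,Y^n)=P(c_1(\sigma),c_2(\sigma),\ldots)
$$
for all $n\geq0$ and all $\sigma\in S_n$. Then $\Tot Y^\bullet$ is finite-dimensional, and
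$$
\sum_{n,i}(-1)^nx^i\dim H^n(\Tot^{(i)}Y^\bullet)=P\bigl(-E_1(x),-E_2(x),\ldots\bigr).
$$
\end{prop}

We will show that the left-hand side depends only on the character, and then compute it on enough examples. It is convenient to work with pairs $(Y^\bullet,\tau)$, where $\tau$ is an endomorphism of the $\Gm^{op}$-module $Y^\bullet$. The {\it character} of the pair is the function $\sigma\mapsto\tr(\tau\sigma\,|\,Y^n)$ on $\coprod_nS_n$. If $\Tot Y^\bullet$ is finite-dimensional, we put
\begin{equation}\label{eq:L}
\begin{split}
L(Y^\bullet,\tau)&=\sum_{n,i}(-1)^nx^i\tr\bigl(\tau\,|\,H^n(\Tot^{(i)}Y^\bullet)\bigr)\\
&=\sum_{n,i}(-1)^nx^i\tr\bigl(\tau e_n^{(i)}\,|\,NY^n\bigr).
\end{split}
\end{equation}
The two sums agree by (H1) and the Hopf trace formula.

\begin{lemma}\label{l:char}
The character of a pair determines all the traces $\tr(\tau\sigma\,|\,NY^n)$, $\sigma\in S_n$. Hence it determines $L(Y^\bullet,\tau)$.
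\end{lemma}

\begin{proof}
Let $p_a\colon Y^n\to Y^n$ be induced by the map that sends $a$ to $*$ and fixes the other elements of $\underline n$. The $p_a$ are commuting idempotents, and $\ker p_a=\ker s_a$. So $Y^n$ is the direct sum of their joint eigenspaces, indexed by the subsets $S=\{a:p_a=0\}$. The summand indexed by $S$ is the normalized part of $Y(S\cup\{*\})$, that is, a copy of $NY^{|S|}$. The endomorphism $\tau$ preserves each summand and $\sigma$ permutes them. Therefore
$$
\tr(\tau\sigma\,|\,Y^n)=\sum_{S:\ \sigma S=S}\tr\bigl(\tau\cdot\sigma|_S\ \big|\ NY^{|S|}\bigr).
$$
The term $S=\{1,\ldots,n\}$ is $\tr(\tau\sigma\,|\,NY^n)$, and the others are determined by induction on $n$. The last claim follows from~\eqref{eq:L}, since $e_n^{(i)}\in\Q[S_n]$.
\end{proof}

Our examples are spheres. For $m\geq 0$ let $T_m^n$ be the space of functions on the smash power $\underline n^{\wedge m}$ that vanish at the base point. Equivalently, these are the functions on the set of maps $g\colon\{1,\ldots,m\}\to\{1,\ldots,n\}$. Then $T_m^\bullet$ is a $\Gm^{op}$-module, and every $\tau\in S_m$ acts on it by permuting the factors. Let $f_k(\sigma)$ be the number of fixed points of $\sigma^k$.

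\begin{lemma}\label{l:sphere}
The complex $\Tot T_m^\bullet$ is finite-dimensional. If $\tau\in S_m$ has cycles of lengths $k_1,\ldots,k_t$, then $(T_m^\bullet,\tau)$ has character $f_{k_1}\cdots f_{k_t}$, and
$$
L(T_m^\bullet,\tau)=(-x^{k_1})\cdots(-x^{k_t}).
$$
\end{lemma}

\begin{proof}
The trace of $\tau\sigma$ is the number of maps $g$ with $\sigma g\tau=g$. Such a map is determined by its value on one element of each cycle of $\tau$. For a $k$-cycle this value can be any fixed point of $\sigma^k$. This gives the character.

By construction, $\Tot T_m^\bullet$ is the reduced normalized cochain complex of $(S^1)^{\wedge m}$. This is the $m$-cube with its standard triangulation and with its boundary collapsed. So the complex is finite-dimensional, and its cohomology is one copy of $\Q$ in degree $m$. The non-degenerate $m$-simplices are the bijections $g\in S_m$, and the cohomology is detected by the fundamental cycle $\sum_g\sgn(g)\,g$.

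The permutations $\tau$ and $\sigma\in S_m$ act by composing $g$ on one side or the other, so each of them acts on the cohomology by its sign. By (H2), $e_m^{(m)}$ acts as the identity, so the cohomology has Hodge degree $m$. Thus $L(T_m^\bullet,\tau)=(-1)^m\sgn(\tau)\,x^m=(-1)^tx^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:subst}]
We have $f_\ell=\sum_{k|\ell}kc_k$, and hence
\begin{equation}\label{eq:mobius}
c_\ell=\frac1\ell\sum_{k|\ell}\mu(\ell/k)\,f_k .
\end{equation}
So $P$ is a finite linear combination $\sum_\alpha\lambda_\alpha M_\alpha$ of monomials in $f_1,f_2,\ldots$. By Lemma~\ref{l:sphere}, each $M_\alpha$ is the character of some pair $(T_{m_\alpha}^\bullet,\tau_\alpha)$. Then $(Y^\bullet,\mathrm{id})$ has the same character as
$$
(T^\bullet,\tau)=\Bigl(\bigoplus_\alpha T_{m_\alpha}^\bullet,\ \bigoplus_\alpha\lambda_\alpha\tau_\alpha\Bigr).
$$
By Lemma~\ref{l:char}, $\dim NY^n=\tr(\tau\,|\,NT^n)$, which is zero for large $n$, and $L(Y^\bullet,\mathrm{id})=L(T^\bullet,\tau)$. By Lemma~\ref{l:sphere}, $L(T^\bullet,\tau)$ is the value of $P$ at $f_k=-x^k$. By~\eqref{eq:mobius} this is its value at $c_\ell=-E_\ell(x)$.
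\end{proof}

\begin{remark}
The modules $T_m^\bullet$ are a standard tool, see Pirashvili~\cite{Pir}. Their cohomology also appears in~\cite[Section~10]{T}, where it is used for graph-complexes. For character polynomials see~\cite{CEF}, and for expansions of characters in restricted tensor powers see~\cite{AS}. Proposition~\ref{p:subst} does the work of Hanlon's formula~\cite{Hanlon}. It is close in spirit to the results of Macdonald, Dold and Crabb that express Lefschetz numbers of symmetric powers through those of the iterates of a map, see~\cite{Crabb}.
\end{remark}

\subsection{The character of the configuration spaces}\label{ss:conf}

\begin{prop}[Lehrer~\cite{Lehrer}]\label{p:conf}
For every $\sigma\in S_n$,
\begin{equation}\label{eq:lehrer}
\sum_j\eps^j\tr(\sigma\,|\,A_j^n)\,q^{n-j}
=\prod_{\ell\geq1}\ \prod_{r=0}^{c_\ell(\sigma)-1}\ell\bigl(E_\ell(q)+\eps r\bigr).
\end{equation}
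\end{prop}

\begin{proof}
Both sides are polynomials in $q$, so we may take $q$ to be a positive integer. Consider the colorings $w\colon\{1,\ldots,n\}\to\{1,\ldots,q\}$. The {\it itinerary} of an element $a$ is the sequence $w(a),w(\sigma a),w(\sigma^2a),\ldots$. The elements with equal itineraries form the blocks of a $\sigma$-invariant partition $\rho_w$. Put
$$
U_w=\prod_{B\in\rho_w}C(B)\subset(\R^d)^n .
$$
The permutation $\sigma$ acts on each $U_w$ by permuting the coordinates.

The Lefschetz number of this action is the Euler characteristic of the fixed set $U_w^\sigma$. Indeed, $U_w$ is the complement of an invariant arrangement of linear subspaces, so it is equivariantly homotopy equivalent to a finite simplicial complex. After a barycentric subdivision every invariant simplex is fixed pointwise, and the Hopf trace formula applies. We sum this equality over all $w$ and obtain the two sides of~\eqref{eq:lehrer}.

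\smallskip
{\it Lefschetz numbers.} By~\eqref{eq:cohen} and the K\"unneth formula, $H_*(U_w,\Q)$ is equivariantly the sum of the $A_\pi$ over all partitions $\pi$ that refine $\rho_w$. Only $\sigma$-invariant $\pi$ contribute to the trace. An invariant $\pi$ refines $\rho_w$ if and only if $w$ is constant on its blocks, and there are $q^{|\pi|}$ such colorings. So the sum of the Lefschetz numbers is
$$
\sum_{\pi:\ \sigma\pi=\pi}\eps^{n-|\pi|}\tr(\sigma\,|\,A_\pi)\,q^{|\pi|},
$$
which is the left-hand side of~\eqref{eq:lehrer}.

\smallskip
{\it Fixed points.} Choose a starting element in each cycle of $\sigma$. A point of $\coprod_wU_w^\sigma$ assigns to each cycle a position in $\R^d$, common to all its elements, and the word of colors read along it. Distinct elements with the same position must have different itineraries. This amounts to two conditions:
\begin{itemize}
\item[(i)] the word of an $\ell$-cycle is {\it aperiodic}, that is, its $\ell$ rotations are distinct;
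\item[(ii)] two cycles of the same length whose words are rotations of each other have different positions.
\end{itemize}
Sorting the $q^\ell$ words of length $\ell$ by their least period and applying M\"obius inversion, one finds that $\ell E_\ell(q)$ of them are aperiodic.

Now place the cycles one at a time. Suppose that the next cycle has length $\ell$, and that $r$ cycles of this length are already placed. The possible pairs (word, position) form $\ell E_\ell(q)$ copies of $\R^d$, from which condition (ii) removes exactly $r\ell$ points. Removing a point from a $d$-manifold adds $\eps$ to its Euler characteristic. Thus $\coprod_wU_w^\sigma$ is an iterated fiber bundle whose fibers have Euler characteristics $\ell E_\ell(q)+\eps r\ell$. Their product is the right-hand side of~\eqref{eq:lehrer}.
\end{proof}

\begin{remark}
Fixed point formulas have been used for characters of this kind before, for example in~\cite{FV}. Here the $q$ colors serve to separate the homological degrees, as the finite field $\mathbb F_q$ does in the point counts of~\cite{Lehrer2}. The use of itineraries is borrowed from the necklace bijection of Gessel and Reutenauer~\cite{GR}.
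\end{remark}

\subsection{End of the proof}

Put $q=1/u$ in~\eqref{eq:lehrer} and multiply by $u^n=\prod_\ell u^{\ell c_\ell(\sigma)}$. By~\eqref{eq:integer} the result is
$$
\sum_j\eps^j\tr(\sigma\,|\,A_j^n)\,u^j=\prod_{\ell\geq 1}G_\ell(c_\ell(\sigma),u).
$$
Comparing with~\eqref{eq:Pj}, we see that $A_j^\bullet$ satisfies the hypothesis of Proposition~\ref{p:subst} with $P=\eps^jP_j$. By~\eqref{eq:def} and that proposition,
$$
\sum_i\chi_{ij}\,x^i=\eps^j\sum_{n,i}(-1)^nx^i\dim H^n(\Tot^{(i)}A_j^\bullet)
=P_j\bigl(-E_1(x),-E_2(x),\ldots\bigr).
$$
This is~\eqref{eq:goal}, and Theorem~\ref{t:main} is proved.\qed

\section{Sample computations}\label{s:comp}

In complexity one, $P_1=\eps\binom{c_1}{2}-c_2$. Substituting $c_1=-x$ and $c_2=-\frac12(x^2-x)$ gives $x^2$ for odd $d$ and $-x$ for even $d$. This agrees with the tables in~\cite{T}.

At $x=1$ the only non-zero value substituted is $c_1=-1$. At $x=-1$ the non-zero values are $c_1=1$ and $c_2=-1$. Since $G_1(1,u)=1$ and $G_\ell(-1,u)=1/(\phi_\ell(u)-\eps\ell u^\ell)$, we get
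$$
F_d(1,u)=\frac1{1-\eps u},\qquad F_d(-1,u)=\frac1{1-u-2\eps u^2}.
$$
These are the two series from which the exponential growth of the ranks is deduced in~\cite[Section~17]{T}.

\end{document}
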